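\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\di}{\langle\mathrm{di}\rangle}
\newcommand{\re}{\langle\mathrm{re}\rangle}

\title{All optimal crossover designs for the proportional model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zheng (2013) showed that, under an exchangeable prior, a universally optimal crossover design for the traditional model is E-optimal when carryover effects are proportional to direct effects. We weaken exchangeability to a second moment condition and, for nondegenerate priors, prove the converse. For uncorrelated errors and $3\le p\le t$ we determine exactly the priors for which the two classes of designs coincide. More generally, for each of Kiefer's criteria we describe all optimal approximate designs by linear equations. For uncorrelated errors, two explicit classes of sequences always suffice, whatever the numbers of periods and treatments and the constant of proportionality.
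\end{abstract}

\section{Introduction}

Consider a crossover experiment with $p$ periods, $t$ treatments and $n$ subjects, in which design $d$ gives treatment $d(k,i)$ to subject $i$ in period $k$. The traditional model for the response is
\begin{equation}\label{trad}
Y_{ki}=\mu+\alpha_k+\beta_i+\tau_{d(k,i)}+\gamma_{d(k-1,i)}+\varepsilon_{ki},
\end{equation}
with period effects $\alpha_k$, subject effects $\beta_i$, direct effects $\tau_j$, carryover effects $\gamma_j$, and no carryover into the first period. Kushner (1997) found all approximate designs that are universally optimal for $\tau$ under (\ref{trad}). Kempton, Ferris and David (2001) introduced the \emph{proportional} model
\begin{equation}\label{prop}
Y_{ki}=\mu+\alpha_k+\beta_i+\tau_{d(k,i)}+\lambda\tau_{d(k-1,i)}+\varepsilon_{ki},
\end{equation}
where $\lambda$ is unknown. This model is nonlinear, so designs are compared at a given $\lambda$ after averaging over a prior for $\tau$.

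The main theorem of Zheng (2013) says that Kushner's designs are E-optimal under (\ref{prop}) for all $\lambda$ and all exchangeable priors. For the A-, D- and T-criteria that paper gives tests of optimality which apply to pseudo symmetric designs. It leaves open whether other designs are optimal, which priors are really allowed, and which sequences should be used for general $p$, $t$ and $\lambda$.

We answer these questions in approximate design theory. Theorem \ref{main} lists all optimal designs for each of Kiefer's criteria and every covariance matrix, when the prior is \emph{isotropic} and \emph{full} in the sense of Section \ref{s31}. The E-optimal designs are exactly Kushner's. For A and D, pseudo symmetry is necessary except at one value of $\lambda$. Theorem \ref{sharp} shows that, for uncorrelated errors, $3\le p\le t$ and all other $\lambda$, both conditions on the prior are necessary for the statement on E-optimality. Theorem \ref{tree} identifies the optimal sequences for uncorrelated errors over the whole range of $p$, $t$ and $\lambda$. For priors that are not isotropic we decide when Kushner's designs remain E-optimal, but we do not find the optimum when they fail.

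Section \ref{s2} sets up notation and recalls Kushner's results. Section \ref{s3} treats the proportional model, and Section \ref{s4} contains examples.

\section{Notation and Kushner's designs}\label{s2}

We take $p\ge2$ and $t\ge3$; for $t=2$ the two models give the same information on $\tau$. Let $1_k$ be the vector of $k$ ones, $e_j$ the $j$th unit vector, $B_k=I_k-1_k1_k'/k$ and $V=\{v\in\mathbb R^t:1_t'v=0\}$. A $t\times t$ matrix with zero row and column sums is viewed as an operator on $V$. It is called \emph{scalar} if it is a multiple of $B_t$.

Errors are normal and independent between subjects, with positive definite covariance matrix $\Sigma$ within a subject. Put
\[
\tilde B=\Sigma^{-1}-\Sigma^{-1}1_p1_p'\Sigma^{-1}/(1_p'\Sigma^{-1}1_p).
\]
The kernel of $\tilde B$ is spanned by $1_p$, and $\Sigma=I_p$ gives $\tilde B=B_p$.

A design $d$ is a probability vector $(p_s)$ on the $t^p$ treatment sequences. Let $T_s$ and $F_s$ be the $p\times t$ direct and carryover incidence matrices of $s$, and define
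\begin{gather*}
X_s(x)=\tilde B^{1/2}(T_s+xF_s)B_t,\qquad G_s=\tilde B^{1/2}F_sB_t,\\
Q_s(x)=X_s(x)'X_s(x),\qquad K_s(x)=G_s'X_s(x),\qquad H_s=G_s'G_s,\qquad q_s(x)=\tr Q_s(x).
\end{gather*}
A subscript $d$ on any of these denotes the average with weights $p_s$; for instance, $Q_d(x)=\sum_sp_sQ_s(x)$. Then
\[
K_d(y)=K_d(x)+(y-x)H_d,\qquad q_d'(x)=2\tr K_d(x).
\]
The first row of $F_sB_t$ is zero and the second is not, so $h_d=\tr H_d>0$. Hence $q_d$ has a unique minimizer $x_d$, and we put $a_d=q_d(x_d)$.

Let $y^*=\min_x\max_sq_s(x)$, attained at the unique point $x^*$, and let $\cQ=\{s:q_s(x^*)=y^*\}$. Two sequences that differ only in the last period have different $X_s(x)$, so $y^*>0$.

\begin{theorem}[Kushner (1997)]\label{kush}
The maximum of $a_d$ is $y^*$. It is attained exactly when $d$ is supported on $\cQ$ and $x_d=x^*$. A design is universally optimal under (\ref{trad}) if and only if it is supported on $\cQ$ and
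\[
X_d(x^*)=0,\qquad K_d(x^*)=0,\qquad Q_d(x^*)=y^*B_t/(t-1).
\]
\end{theorem}

We call these \emph{Kushner designs}. Let $\di$ be the set of sequences of $p$ distinct treatments. Let $\re$ be the set of sequences of $p-1$ distinct treatments followed by a repeat of the last one.

\begin{theorem}[Kushner (1998)]\label{kush2}
Let $\tilde B=B_p$. If $p\le t$, then $x^*=1/(p-1)$ and $\cQ=\di\cup\re$, and a design on $\cQ$ has $a_d=y^*$ exactly when $\re$ has weight $1/\{(p-1)t\}$. If $p>t$, then $x^*=0$ and $\cQ$ consists of the sequences whose $t$ treatment counts differ by at most one.
\end{theorem}

A design is \emph{symmetric} if it is invariant under relabeling of treatments. It is \emph{pseudo symmetric} if $X_d(x)=0$ and $Q_d(x),K_d(x),H_d$ are scalar, for one $x$, and $G_d=0$. These conditions then hold for all $x$. The equations $X_d(x)=G_d=0$ say that the treatments are equally replicated in each period, so this agrees with the definition in Zheng (2013). Averaging a design over all relabelings gives a symmetric, hence pseudo symmetric, design with the same $q_d$.

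\section{Proportional model}\label{s3}

\subsection{Problem formulation and earlier work}\label{s31}

Let $\tau\in V\setminus\{0\}$ and $u=\tau/\|\tau\|$. After subjects, periods and $\lambda$ are eliminated, the Fisher information per subject for $\tau$ is the operator $C_d(u)$ on $V$ given by
\begin{equation}\label{var}
\ell'C_d(u)\ell=\min_{c\in\mathbb R,\ \alpha\in\mathbb R^p}\ \sum_sp_s\|X_s(\lambda)\ell+cG_su+\alpha\|^2,\qquad \ell\in V.
\end{equation}
This is the least squares form of the information matrix in Zheng (2013), Section 3.1.

For $r\in[-1,\infty]$, let $\Phi_r(C)$ be the power mean of order $-r$ of the $t-1$ eigenvalues of $C$ on $V$. The values $r=-1,0,1,\infty$ give the T-, D-, A- and E-criteria. Each $\Phi_r$ is concave, nondecreasing and orthogonally invariant. For a prior $g$ on $\tau$, a design is \emph{$\Phi_r$-optimal} if it maximizes $\E_g\Phi_r(C_d(u))$ among all designs.

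Put $\Gamma_g=\E_g(uu')$. We call $g$ \emph{isotropic} if $\Gamma_g=B_t/(t-1)$. We call it \emph{full} if no nonzero quadratic form on $V$ vanishes $g$-almost surely. Every prior with a density on $V$ is full.

Bailey and Kunert (2006) proved that totally balanced designs are A-optimal when $\Sigma=I_p$, $3\le p\le t$, $g$ is exchangeable and $-1\le\lambda<\lambda^*$, for an explicit $\lambda^*<1/(p-1)$. Bose and Stufken (2007) treated $\lambda$ as known in the analysis. Zheng (2013) proved the results described in Section 1. His Corollary 6 gives the converse of the E-optimality theorem for pseudo symmetric designs only. Li, Zheng and Ai (2015) obtained equivalence theorems for pseudo symmetric designs in a circular interference model, again with exchangeable priors.

Our use of the quadratics $q_s$ comes from Kushner (1997). Bounding an information matrix by fixing the nuisance coefficients is in the spirit of Kunert and Martin (2000).

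\subsection{Preliminary results}

Write $P=B_t-uu'$ and $b_d=q_d(\lambda)=a_d+h_d(\lambda-x_d)^2$.

\begin{lemma}\label{ls}
Let $d$ be any design, $x\in\mathbb R$ and $\delta=\lambda-x$.
\begin{enumerate}
\item[(i)] $u'C_d(u)u\le u'Q_d(x)u$, with equality if and only if $X_d(x)u=0$ and $u'K_d(x)u=0$. In that case $C_d(u)u=\{Q_d(x)+\delta K_d(x)\}u$.
\item[(ii)] For $\ell\in V$, $\ell'C_d(u)\ell\le\ell'Q_d(\lambda)\ell$, with equality if and only if $X_d(\lambda)\ell=0$ and $u'K_d(\lambda)\ell=0$.
\item[(iii)] If $X_d(x)=0$ and $K_d(x)=0$, then $C_d(u)=Q_d(x)+\delta^2\Omega$, where $\Omega$ is nonnegative definite and $\Omega u=0$. If also $G_d=0$ and $H_d$ is scalar, then $\Omega=h_dP/(t-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (\ref{var}) take $(c,\alpha)=(-\delta,0)$ for (i) and $(c,\alpha)=(0,0)$ for (ii). The equality conditions are the normal equations. At a minimizer we have
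\[
C_d(u)\ell=\sum_sp_sX_s(\lambda)'\{X_s(\lambda)\ell+cG_su+\alpha\},
\]
which gives the last claim of (i). For (iii), substitute $X_s(\lambda)=X_s(x)+\delta G_s$ in (\ref{var}). The cross terms vanish, leaving $\ell'\Omega\ell=\min_{c,\alpha}\sum_sp_s\|G_s(\ell+cu)+\alpha\|^2$. The claims about $\Omega$ follow.
\end{proof}

For a pseudo symmetric design, $K_d(x_d)$ is scalar with trace zero. So (iii) recovers Proposition 1 of Zheng (2013):
\begin{equation}\label{ps}
(t-1)C_d(u)=a_duu'+b_dP.
\end{equation}

Let $\varphi_r(a,b)$ be the value of $\Phi_r$ at the eigenvalues $a,b,\dots,b$. Put $v_r=\max_d\varphi_r(a_d,b_d)$, and call a design \emph{$r$-maximal} if it attains this maximum. Define $w_d=1/(t-1)$ for $r=-1$, $w_d=1$ for $r=\infty$, and otherwise
\[
w_d=b_d^{r+1}/\{b_d^{r+1}+(t-2)a_d^{r+1}\}.
\]
For $r=-1,0,1,\infty$, part (i) below is the content of Theorems 6--9 of Zheng (2013).

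\begin{proposition}\label{scalar}
\begin{enumerate}
\item[(i)] A design $d$ is $r$-maximal if and only if $a_d>0$ (when $r>-1$) and every sequence in its support maximizes
\begin{equation}\label{score}
s\mapsto w_dq_s(x_d)+(1-w_d)q_s(\lambda).
\end{equation}
\item[(ii)] All $r$-maximal designs have the same $x_d$, denoted by $x_r$. For $-1<r<\infty$ they also have the same $(a_d,b_d)$.
\item[(iii)] $x_r=\lambda$ if and only if $\lambda=x^*$. If $\lambda=x^*$ or $r=\infty$, then $d$ is $r$-maximal if and only if $a_d=y^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The function $a_d=\min_xq_d(x)$ is concave in $d$. Its derivative in the direction of a single sequence $s$ is $q_s(x_d)-a_d$. The function $b_d$ is linear in $d$, and $\varphi_\infty(a_d,b_d)=a_d$.

For $r>-1$ a maximizer has $a_d>0$. For $r\ge0$ this holds because $\varphi_r(0,b)=0$. For $-1<r<0$, suppose $a_d=0$ and mix in a Kushner design with weight $\epsilon$. The gain is of order $\epsilon^{|r|}$ and the loss at most of order $\epsilon$, a contradiction.

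For finite $r$, the partial derivatives of $\varphi_r$ are in the ratio $w_d:1-w_d$. So (i) is the first order condition for a concave maximum.

(ii) If $x_d\ne x_{d'}$, then $a_{(d+d')/2}>(a_d+a_{d'})/2$, so $d$ and $d'$ cannot both be $r$-maximal. For $-1<r<\infty$, $\varphi_r$ is homogeneous and is strictly concave except along rays, which gives the second claim.

(iii) If $\lambda=x^*$, then $\varphi_r(a_d,b_d)\le b_d\le y^*$, with equality throughout exactly when $a_d=y^*$. Hence $x_r=x^*$. Conversely, if $x_r=\lambda$, then (i) gives $\max_sq_s(\lambda)=a_d\le y^*$, so $\lambda=x^*$.
\end{proof}

Once one $r$-maximal design is known, the others are therefore given by linear equations. The support must lie among the maximizers of (\ref{score}), $q_d'(x_r)$ must vanish, and for $-1<r<\infty$ the value $q_d(\lambda)$ is prescribed.

\begin{proposition}\label{priors}
Every exchangeable prior is isotropic. It fails to be full if and only if $t\ge4$ and one of the following holds: almost surely all $|u_i|$ are equal, or almost surely $t-1$ of the $u_i$ are equal.
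\end{proposition}

\begin{proof}
The matrix $\Gamma_g$ is permutation invariant, with zero row sums and trace one, so it equals $B_t/(t-1)$.

Under the symmetric group, the quadratic forms on $V$ split into the nonisomorphic irreducible modules of shapes $(t)$, $(t-1,1)$ and, for $t\ge4$, $(t-2,2)$. These are spanned, respectively, by $\|u\|^2$, by the forms $u_i^2-u_j^2$, and by the forms $(u_i-u_j)(u_k-u_l)$ with four distinct indices. The forms that vanish almost surely make up a submodule not containing $\|u\|^2$. It is nonzero exactly when it contains the second or the third module.

The second module vanishes at $u$ exactly when all $|u_i|$ are equal, which is impossible for $t=3$. The third vanishes exactly when there are no two disjoint pairs of unequal entries, that is, when $t-1$ entries are equal.
\end{proof}

\begin{lemma}\label{eig}
If $g$ is full and $u$ is almost surely an eigenvector of an operator $N$ on $V$, then $N$ is scalar.
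\end{lemma}

\begin{proof}
Let $V_1,\dots,V_k$ be the real eigenspaces of $N$. If $N$ is not scalar, then $V_1$ and $V_2+\dots+V_k$ are proper subspaces. For each of these two subspaces choose a nonzero linear form vanishing on it. The product is a nonzero quadratic form that vanishes almost surely.
\end{proof}

\subsection{All optimal designs}

We first give conditions that are valid for every isotropic prior.

\begin{theorem}\label{iso}
Let $g$ be isotropic. Every design satisfies
\begin{equation}\label{bound}
\E_g\Phi_r(C_d(u))\le\varphi_r(a_d,b_d)/(t-1),
\end{equation}
with equality for pseudo symmetric designs. A design is $\Phi_r$-optimal if and only if it is $r$-maximal and the following hold for $g$-almost all $u$.
\begin{enumerate}
\item[(O1)] $X_d(x_r)u=0$ and $u'K_d(x_r)u=0$.
\item[(O2)] If $r<\infty$: $X_d(\lambda)\ell=0$ and $u'K_d(\lambda)\ell=0$ for all $\ell\in V$ orthogonal to $u$.
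\item[(O3)] If $-1<r<\infty$: $C_d(u)$ is a multiple of $a_duu'+b_dP$. If $r=\infty$: $u$ is an eigenvector for the smallest eigenvalue of $C_d(u)$ on $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $C=C_d(u)$, $a(u)=u'Cu$ and $b(u)=\tr(PC)/(t-2)$. Averaging $C$ over the orthogonal maps of $V$ that fix $u$ gives $a(u)uu'+b(u)P$. Hence $\Phi_r(C)\le\varphi_r(a(u),b(u))$. By Lemma \ref{ls} and isotropy,
\begin{equation}\label{two}
\E_ga(u)\le\E_gu'Q_d(x_d)u=\frac{a_d}{t-1},\qquad
\E_gb(u)\le\frac{\E_g\tr\{PQ_d(\lambda)\}}{t-2}=\frac{b_d}{t-1}.
\end{equation}
Jensen's inequality now gives (\ref{bound}), and (\ref{ps}) gives equality for pseudo symmetric designs. Thus the optimal value is $v_r/(t-1)$, and $d$ is optimal exactly when it is $r$-maximal and attains equality in (\ref{bound}).

Let $d$ be $r$-maximal. By Lemma \ref{ls}, equality in the two parts of (\ref{two}) is equivalent to (O1) and (O2), respectively.

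For $r=\infty$ we have $\Phi_\infty(C)\le a(u)$, with equality exactly under (O3). This settles that case.

For $r<\infty$, $\varphi_r$ is strictly increasing in each argument at $(a_d,b_d)$, so (O1) and (O2) are necessary. For $r=-1$ they are also sufficient, by linearity.

For $-1<r<\infty$, put $M=a_duu'+b_dP$ and take powers on $V$. The matrix H\"older inequality [Pukelsheim (1993), Chapter 6] states that
\[
\Phi_r(C)\le\Phi_r(M)\tr(M^{-r-1}C)/\tr(M^{-r}),
\]
with equality if and only if $C$ is a multiple of $M$. Under (O1) and (O2) the right side has expectation $\varphi_r(a_d,b_d)/(t-1)$. So equality in (\ref{bound}) is then equivalent to (O3).
\end{proof}

For full priors the dependence on $u$ disappears.

\begin{theorem}\label{main}
Let $g$ be isotropic and full, and let $\Sigma$, $\lambda$ and $r$ be arbitrary. A design is $\Phi_r$-optimal if and only if it is $r$-maximal and satisfies the following linear equations.
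\begin{enumerate}
\item[(L1)] $X_d(x_r)=0$ and $K_d(x_r)=0$.
\item[(L2)] If $r>-1$: $Q_d(x_r)$ is scalar.
\item[(L3)] If $r<\infty$ and $\lambda\ne x^*$: $G_d=0$ and $H_d$ is scalar.
\end{enumerate}
Such a design has $\Phi_r(C_d(u))=v_r/(t-1)$ for every $u$, and so is optimal for every isotropic prior. In particular:
\begin{enumerate}
\item[(a)] For every $\lambda$, the E-optimal designs are exactly the Kushner designs.
\item[(b)] If $-1<r<\infty$ and $\lambda\ne x^*$, the $\Phi_r$-optimal designs are exactly the pseudo symmetric $r$-maximal designs.
\item[(c)] If $r>-1$ and $\lambda=x^*$, the $\Phi_r$-optimal designs are exactly the Kushner designs.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\delta=\lambda-x_r$, $K=K_d(x_r)$ and $Q=Q_d(x_r)$. By Proposition \ref{scalar}, $\delta=0$ exactly when $\lambda=x^*$.

\emph{Sufficiency.} By (L1) and Lemma \ref{ls}(iii), $C_d(u)=Q+\delta^2\Omega$. If $r=\infty$, then (L2) shows that the smallest eigenvalue is $a_d/(t-1)$. If $r<\infty$, then either (L3) applies or $\delta=0$, and in both cases
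\[
C_d(u)=Q+(b_d-a_d)P/(t-1).
\]
This matrix has the same trace as the one in (\ref{ps}), and under (L2) the two are equal. In every case $\Phi_r(C_d(u))=v_r/(t-1)$.

\emph{Necessity.} Let $d$ be optimal, so that Theorem \ref{iso} applies. By (O1) and fullness, $X_d(x_r)=0$ and $K$ is skew-symmetric. If $r>-1$, then (O3) and Lemma \ref{ls}(i) show that $u$ is almost surely an eigenvector of $Q+\delta K$. By Lemma \ref{eig},
\begin{equation}\label{QK}
Q+\delta K\ \text{ is scalar when } r>-1.
\end{equation}

Suppose $r=\infty$ and $\delta\ne0$. Then (\ref{QK}) makes $K$ symmetric. So $K=0$ and $Q$ is scalar, as required.

Suppose $r=\infty$ and $\delta=0$. Then $C_d(u)\le Q=y^*B_t/(t-1)$, while the smallest eigenvalue of $C_d(u)$ is almost surely $y^*/(t-1)$. Hence $C_d(u)=Q$ almost surely. By Lemma \ref{ls}(ii), the equations in (O2) hold here too.

In all remaining cases we may therefore use the equations in (O2). They say that $u$ is almost surely an eigenvector of $K_d(\lambda)'$, so $K+\delta H_d$ is scalar by Lemma \ref{eig}. Again $K$ is both symmetric and skew-symmetric. Thus $K=0$ and $\delta H_d$ is scalar, and (L2) follows from (\ref{QK}).

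Finally, $X_d(\lambda)$ vanishes on $V\cap u^\perp$ for two nonproportional vectors $u$. These two subspaces span $V$, so $\delta G_d=X_d(\lambda)-X_d(x_r)=0$. This proves (L3).

Statements (a)--(c) now follow from Theorem \ref{kush} and Proposition \ref{scalar}(iii).
\end{proof}

The same designs solve a problem that involves no prior.

\begin{corollary}
The designs that maximize $\inf_u\Phi_r(C_d(u))$ are exactly those in Theorem \ref{main}.
\end{corollary}

\begin{proof}
Those designs have the constant value $v_r/(t-1)$. Any design whose infimum is at least this large is optimal for the uniform prior on the unit sphere of $V$, which is isotropic and full.
\end{proof}

\subsection{E-optimality and the role of the prior}

\begin{theorem}\label{any}
Let $g$ be any prior. If $\lambda=x^*$, Kushner designs are $\Phi_r$-optimal for all $r$. If $\lambda\ne x^*$, they are E-optimal if and only if
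\begin{equation}\label{crit}
\tr\{\Gamma_gQ_s(x^*)\}\le y^*/(t-1)\qquad\text{for all } s.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{ls}(iii), a Kushner design has smallest eigenvalue $y^*/(t-1)$ for every $u$. If $\lambda=x^*$, its information matrix is $y^*B_t/(t-1)$, while every design has $\tr C_d(u)\le q_d(x^*)\le y^*$. This proves the first claim. Sufficiency of (\ref{crit}) follows from Lemma \ref{ls}(i).

For necessity, let $d_0$ be a symmetric Kushner design, and let $d_\epsilon$ mix $d_0$ with weight $\epsilon$ on $s$. At $d_0$ the least squares problem (\ref{var}) is nonsingular. By (\ref{ps}) and $\lambda\ne x^*$, the smallest eigenvalue of $C_{d_0}(u)$ is simple, with eigenvector $u$. So the smallest eigenvalue of $C_{d_\epsilon}(u)$ is smooth in $(\epsilon,u)$ for small $\epsilon$ and all $u$ in the compact unit sphere.

Its derivative at $\epsilon=0$ is found by differentiating (\ref{var}) with $\ell=u$ and with the minimizer $(x^*-\lambda,0)$ held fixed. The result is $u'Q_s(x^*)u-y^*/(t-1)$. If $d_0$ is optimal, this has nonpositive expectation.
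\end{proof}

\begin{theorem}\label{sharp}
Let $\tilde B=B_p$, $3\le p\le t$ and $\lambda\ne1/(p-1)$.
\begin{enumerate}
\item[(i)] Kushner designs are E-optimal if and only if $g$ is isotropic.
\item[(ii)] The E-optimal designs are exactly the Kushner designs if and only if $g$ is isotropic and full.
\end{enumerate}
\end{theorem}

Both parts rest on the following lemma.

\begin{lemma}\label{indep}
Let $\tilde B=B_p$ and $3\le p\le t$. Let $\Gamma$ be a symmetric operator on $V$, $\Delta$ any operator on $V$, and $Y$ a $p\times t$ matrix. Suppose that
\[
\eta(s)=\tr\{\Gamma Q_s(x^*)\}+\tr\{\Delta'K_s(x^*)\}+\tr\{Y'X_s(x^*)\}
\]
is constant on $\cQ$. Then $\Gamma$ is scalar and $\Delta$ is skew-symmetric.
\end{lemma}

\begin{proof}
We may assume $Y=YB_t$. Write $x=x^*=1/(p-1)$, so that $(1+x)/p=x$. Let $U$ be the $p\times p$ shift matrix with $F_s=UT_s$. Put $M=I_p+xU$, $A=M'B_pM$ and $\Theta=U'B_pM$. Then
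\[
\eta(s)=\sum_{j,k}\{A_{jk}\Gamma_{s_js_k}+\Theta_{jk}\Delta_{s_js_k}\}+\text{terms that each depend on one period}.
\]
Direct calculation gives $\Theta_{p,k}=0$ for all $k$, $\Theta_{p-1,p}=1-1/p$, and
\[
A_{p-1,p}=0,\qquad A_{jp}=-x\quad(j\le p-2),\qquad A_{jk}=x\,\mathbb I_{k=j+1}-x(1+x)\quad(j<k<p).
\]

\emph{Step 1: $\Delta$ is skew-symmetric.} Fix treatments $i\ne j$, and fill the first $p-2$ periods with distinct other treatments. The endings $ii,ij,ji,jj$ all give sequences in $\cQ$. Adding their values of $\eta$ with signs $+,-,-,+$ gives
\[
(1-1/p)(e_i-e_j)'\Delta(e_i-e_j)=0.
\]
As this holds for all pairs, $\Delta+\Delta'=0$.

\emph{Step 2: $\Gamma$ has constant diagonal.} Fix $i$, put $z=B_te_i$, and average $\eta$ over the relabelings that fix $i$. This replaces $(\Gamma,\Delta,Y)$ by $(c_1B_t+c_2zz',0,yz')$ for some numbers $c_1,c_2$ and some vector $y$. Averaging preserves $\Gamma_{ii}$ and $\tr\Gamma$, so
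\[
\Gamma_{ii}-\tr\Gamma/t=c_2(t-1)(t-2)/t^2.
\]
With $\iota=T_se_i$, the averaged function on $\cQ$ is
\[
c_1y^*+c_2(\iota-1_p/t)'A(\iota-1_p/t)+y'B_pM(\iota-1_p/t).
\]
The value $\iota=e_j$ occurs in $\di$ for every $j$, and $\iota=0$ occurs in $\re$. Hence
\[
c_2\{A_{jj}-2(A1_p)_j/t\}+(M'B_py)_j=0,\qquad 1\le j\le p.
\]
The vector $\omega=M^{-1}1_p$ has entries $\{1-(-x)^j\}/(1+x)>0$, and $B_pM\omega=0$. Multiplying the $j$th equation by $\omega_j$ and summing gives $c_2\sum_j\omega_jA_{jj}=0$. Since all $A_{jj}>0$, we get $c_2=0$.

\emph{Step 3: $\Gamma$ has constant off-diagonal entries.} Suppose first that $t\ge4$, and let $i,j,k,l$ be distinct. Choose a sequence in $\di$ that ends in $j,i,k$. Let it omit $l$ if $p<t$, and have $l$ in period $p-3$ if $p=t$. Take the alternating sum of $\eta$ over the four sequences generated by the swaps $i\leftrightarrow j$ and $k\leftrightarrow l$. This gives
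\[
2\theta\,(e_i-e_j)'\Gamma(e_k-e_l)+\theta'\,(e_i-e_j)'\Delta(e_k-e_l)=0,
\]
where $\theta=x$ if $p<t$, $\theta=2x$ if $p=t$, and $\theta'$ does not depend on $i,j,k,l$. Exchanging the pairs $(i,j)$ and $(k,l)$ changes the sign of the second term only. So the first term vanishes.

Thus $\Gamma_{ik}-\Gamma_{jk}$ does not depend on $k\notin\{i,j\}$, which is also trivially true for $t=3$. The sum of these differences over such $k$ is $\Gamma_{jj}-\Gamma_{ii}=0$. Hence each difference is zero, and $\Gamma$ is scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The ``if'' parts are contained in Theorem \ref{main}. Let $d_0$ be a symmetric Kushner design. By Theorem \ref{kush2} it gives positive weight to every sequence in $\cQ$.

(i) The average of the left side of (\ref{crit}) under $d_0$ is $y^*/(t-1)$. So (\ref{crit}) forces equality on $\cQ$. Lemma \ref{indep} with $\Delta=0$ and $Y=0$ shows that $\Gamma_g$ is scalar.

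(ii) By (i) we may assume that $g$ is isotropic but not full. Choose a symmetric operator $Z\ne0$ on $V$ with $u'Zu=0$ almost surely. Isotropy gives $\tr Z=0$. Put $\delta=\lambda-x^*$.

By Lemma \ref{indep}, every linear functional that vanishes at all the points $(1,X_s(x^*),K_s(x^*),Q_s(x^*))$, $s\in\cQ$, also vanishes at $(0,0,Z,-\delta Z)$. So the latter point is a linear combination of the former, with coefficients $\nu_s$, say. For small $\epsilon>0$, $d=d_0+\epsilon\nu$ is a design, and
\[
X_d(x^*)=0,\qquad K_d(x^*)=\epsilon Z,\qquad Q_d(x^*)=y^*B_t/(t-1)-\epsilon\delta Z.
\]
Lemma \ref{ls}(i) gives $C_d(u)u=y^*u/(t-1)$ almost surely. At $\epsilon=0$ the other $t-2$ eigenvalues exceed this one by $\delta^2h_{d_0}/(t-1)>0$. By continuity, uniform in $u$, they remain larger for small $\epsilon$. Hence $d$ is E-optimal. It is not a Kushner design, because $K_d(x^*)\ne0$.
\end{proof}

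\begin{remark}
By Proposition \ref{priors}, in the setting of Theorem \ref{sharp} the converse of Zheng's theorem fails for exactly two families of exchangeable priors.

Part (i) does not extend to all $p>t$. If $\tilde B=B_p$ and $p>t$ is a multiple of $t$, then $y^*/(t-1)=p/t$, and (\ref{crit}) holds as soon as $\E_gu_i^2=1/t$ for all $i$.
\end{remark}

\subsection{The optimal sequences for uncorrelated errors}

Throughout this subsection $\tilde B=B_p$. By Theorem \ref{iso}, it is enough to find an $r$-maximal design and symmetrize it.

For a sequence $s$, let $\psi_s$ be the number of $j$ with $s_j=s_{j+1}$. Let $l_s$ be the number of occurrences of the last treatment. Let $f_s$ be the sum of squares of the treatment counts in the first $p-1$ periods. Expanding the trace gives
\begin{equation}\label{q}
p\,q_s(x)=p^2+1+2x+(p-1)(p-1/t)x^2+2px\psi_s-(1+x)^2f_s-2(1+x)l_s.
\end{equation}
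Therefore maximizing (\ref{score}) is the same as maximizing
\[
J(s)=2pm\psi_s-\sigma f_s-2(1+m)l_s,
\]
where
\begin{equation}\label{ms}
m=w_dx_d+(1-w_d)\lambda,\qquad\sigma=w_d(1+x_d)^2+(1-w_d)(1+\lambda)^2\ge(1+m)^2.
\end{equation}

Put $k_0=\min(p,t)$, $l_0=\lceil p/t\rceil$ and $l_1=\lceil p/2\rceil$. We use two families of classes of sequences.
\begin{itemize}
\item $R_k$, for $1\le k\le k_0$. There are $k$ distinct treatments, each given in one unbroken run. The run lengths differ by at most one, and the last run has length $\lceil p/k\rceil$.
\item $N_l$, for $1\le l\le l_1$. No treatment follows itself, the last treatment occurs $l$ times, and the counts of the other $t-1$ treatments differ by at most one.
\end{itemize}

Each $N_l$ is nonempty. Its last treatment has count at most $\lceil p/2\rceil$, and the others have counts at most $\lfloor p/2\rfloor$. Any such counts can be arranged as required: fill period $p$, choose a most frequent other treatment for period $p-1$, and use induction on $p$.

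The least sum of squares of $k$ nonnegative integers with sum $n$ is
\[
S(n,k)=\max_{j\in\{0,1,2,\dots\}}\{(2j+1)n-j(j+1)k\}.
\]
It is attained exactly when the integers differ by at most one, and it is convex in $n$ and in $k$. The triple $(\psi_s,f_s,l_s)$ equals
\[
\bigl(p-k,\ S(p-1,k),\ \lceil p/k\rceil\bigr)\ \text{ on }R_k,\qquad
\bigl(0,\ (l-1)^2+S(p-l,t-1),\ l\bigr)\ \text{ on }N_l.
\]
So $q_s$ and $J$ are constant on each class. We call the pairs $(R_k,R_{k+1})$, $(N_l,N_{l+1})$ and $(R_{k_0},N_{l_0})$ \emph{adjacent}. For $p\le t$ we have $R_p=N_1=\di$ and $R_{p-1}=\re$.

\begin{lemma}\label{comb}
Let $\sigma\ge(1+m)^2$, with strict inequality if $m\le0$.
\begin{enumerate}
\item[(i)] If $m>0$, then $J(R_k)$ is concave in $k$. The maximizers of $J$ form the union of the $R_k$ over an interval of $k$, and on this interval $(\psi,f,l)$ is affine in $k$.
\item[(ii)] If $m<0$, then $J(N_l)$ is strictly concave in $l$. The maximizers of $J$ form one class $N_l$ or two consecutive ones.
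\item[(iii)] If $m=0$, the maximizers of $J$ are the sequences with $l_s=l_0$ whose $t$ counts differ by at most one. They include $R_{k_0}$ and $N_{l_0}$, share the same $(f,l)$, and have $0\le\psi_s\le p-k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\ge0$ write
\[
J(s)=2pm\psi_s-(1+m)(f_s+2l_s)-(\sigma-1-m)f_s,
\]
and note that $1+m$ and $\sigma-1-m$ are both positive. The number $f_s+2l_s-1$ is the sum of squares of the counts over all $p$ periods. If $s$ uses only treatments from a given set of size $k$, then
\[
f_s+2l_s-1\ge S(p,k),\qquad f_s\ge S(p-1,k).
\]
Both are equalities exactly when the $k$ counts differ by at most one and $l_s=\lceil p/k\rceil$. Taking $k=t$ proves (iii).

If $s$ uses exactly $k$ treatments, then also $\psi_s\le p-k$, with equality exactly when each treatment forms one run. So for $m>0$,
\[
J(s)\le J(R_k)=2pm(p-k)-(1+m)\{S(p,k)+1\}-(\sigma-1-m)S(p-1,k),
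\]
with equality only on $R_k$. The right side is concave in $k$. On an interval where it is constant, both convex functions $S(p,k)$ and $S(p-1,k)$ must be affine. This proves (i).

Now let $m<0$, and put $f(l)=(l-1)^2+S(p-l,t-1)$, a strictly convex function of $l$. A sequence with $l_s=l$ has $f_s\ge f(l)$ and $\psi_s\ge0$. For $l\le l_1$, both are equalities exactly on $N_l$.

It remains to exclude $l>l_1$. The last treatment forms at most $p-l+1$ runs, so $\psi_s\ge2l-p-1\ge l-l_1$. Also $f(l)\ge f(l_1)$, because $f(j+1)-f(j)\ge4j-2p\ge0$ for $l_1\le j<p$. Hence
\[
J(s)-J(N_{l_1})\le2(l-l_1)\{(p-1)m-1\}<0.
\]
This proves (ii).
\end{proof}

\begin{remark}
The case $\sigma=(1+m)^2$ amounts to maximizing $q_s$ at a single point. That is the problem which arises in Kushner (1998) and, for known $\lambda$, in Bose and Stufken (2007). Unknown $\lambda$ requires $\sigma>(1+m)^2$.
\end{remark}

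\begin{theorem}\label{tree}
Let $\tilde B=B_p$. For all $p\ge2$, $t\ge3$, $\lambda\in\mathbb R$ and $r\in[-1,\infty]$, some symmetric design supported on one adjacent pair of classes is $\Phi_r$-optimal for every isotropic prior. If $r<\infty$ and $\lambda\ne x^*$, then for every optimal design $q_d$ is a convex combination of the quadratics of an adjacent pair.
\end{theorem}

\begin{proof}
Let $r<\infty$ and $\lambda\ne x^*$, and let $d$ be $r$-maximal. Then $0<w_d<1$ and $x_d\ne\lambda$, so $\sigma>(1+m)^2$. By Proposition \ref{scalar}(i) and Lemma \ref{comb}, the average of $(\psi_s,f_s,l_s)$ under $d$ lies on the segment joining an adjacent pair. By (\ref{q}), the corresponding symmetric mixture of the two classes has the same $q_d$. It is optimal by Theorem \ref{iso}.

In the remaining cases we need a design with $a_d=y^*$. For $p\le t$, Theorem \ref{kush2} provides one on $(R_{p-1},R_p)$. For $p>t$, both $R_t$ and $N_{l_0}$ lie in $\cQ$, and (\ref{q}) gives
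\begin{equation}\label{slope}
q_s'(0)/2=\psi_s-(f_s+l_s-1)/p.
\end{equation}
This is negative whenever $\psi_s=0$. On $R_t$ it is zero if $p=t+1$. It is positive on $R_t$ if $p\ge t+2$, because $f_s+l_s-1<pl_0$ and $l_0\le p-t$. So some mixture of $R_t$ and $N_{l_0}$ has $x_d=0=x^*$.
\end{proof}

The optimization over $t^p$ sequences is thus reduced to at most $\min(p,t)+\lceil p/2\rceil-1$ concave problems in one variable. If $e(x)$ is the difference of the two quadratics of a pair and $r<\infty$, an interior optimal weight solves
\begin{equation}\label{root}
b_d^{r+1}e(x_d)+(t-2)a_d^{r+1}e(\lambda)=0.
\end{equation}

\begin{corollary}\label{tb}
Let $\tilde B=B_p$, $3\le p\le t$ and $r<\infty$, and let $g$ be isotropic. Put
\[
\kappa=pt-t-1,\qquad\rho=1+\frac{(\kappa\lambda-t)^2}{t(p\kappa-t)}.
\]
A pseudo symmetric design on $\di$, such as a totally balanced design, is $\Phi_r$-optimal if and only if
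\begin{equation}\label{range}
-1-\frac{(1+t/\kappa)\rho^{r+1}}{t-2}\ \le\ \lambda\ \le\ \frac1{p-1}-\frac{\rho^{r+1}}{(p-1)(t-2)\kappa}.
\end{equation}
\end{corollary}

\begin{proof}
By (\ref{q}), $x_d=t/\kappa$ and $b_d/a_d=\rho$. If $m\le0$, then $\lambda\ne x_d$, so Lemma \ref{comb} applies in all cases. We have
\[
J(R_{p-1})-J(R_p)=2\{(p-1)m-1\},\qquad J(N_2)-J(N_1)=-2(1+m).
\]
So $\di$ maximizes $J$ exactly when $-1\le m\le1/(p-1)$. Substituting $w_d/(1-w_d)=\rho^{r+1}/(t-2)$ in (\ref{ms}) gives (\ref{range}).
\end{proof}

\begin{remark}
The bound $\lambda^*$ of Bailey and Kunert (2006) is the right side of (\ref{range}) for $r=1$, with $\rho$ replaced by its value at $\lambda=0$.
\end{remark}

Zheng (2013) observed that the proportional model has no universally optimal design in general. For Kiefer's criteria we can list the exceptions.

\begin{corollary}
Let $\tilde B=B_p$ and let $g$ be isotropic. There is a design that is $\Phi_r$-optimal for all $r\in[-1,\infty]$ if and only if either $\lambda=x^*$, or
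\[
p=t+1,\qquad\lambda>0,\qquad(t-2)\lambda^2-(t-1)(t-2)\lambda+t-1\ge0.
\]
In the second case any pseudo symmetric design on $\re$ has this property.
\end{corollary}

\begin{proof}
Since $1/(t-1)\le w_d\le1$, the function (\ref{score}) for any $r$ is a convex combination of those for $r=-1$ and $r=\infty$. So the question is whether an $\infty$-maximal design $d$ can be $(-1)$-maximal. For $\lambda=x^*$ it always is.

Let $\lambda\ne x^*$. For $r=-1$, such a design has $m=\{x^*+(t-2)\lambda\}/(t-1)\ne x^*$.

If $p\le t$, the support meets both $R_p$ and $R_{p-1}$. Equality of $J$ on these classes forces $m=1/(p-1)=x^*$, which is impossible.

If $p>t$, we need $q_d'(0)=0$. For $\lambda<0$, Lemma \ref{comb}(ii) gives $\psi_s=0$ on the support, which contradicts (\ref{slope}). For $\lambda>0$, Lemma \ref{comb}(i) and Theorem \ref{kush2} put the support in $R_t$. Then $q_d'(0)=0$ holds exactly when $p=t+1$, in which case $R_t=\re$. The remaining condition is $J(R_{t-1})-J(R_t)=2(pm-\sigma)\le0$, and this is the stated inequality.
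\end{proof}

\section{Examples}\label{s4}

In all examples $\Sigma=I_p$, the prior is isotropic, and designs are pseudo symmetric.

\emph{Case of $(p,t)=(3,3)$.} Here $\kappa=5$ and $\rho=1+(5\lambda-3)^2/36$. For $\lambda\in[-1,1]$, Corollary \ref{tb} says that the design on $\di$ is optimal exactly when $\lambda\le1/2-\rho^{r+1}/10$. The thresholds for A, D and T are $0.394\ldots$, $0.397\ldots$ and $2/5$. The bound of Bailey and Kunert is $0.34375$, and Zheng (2013) checked optimality numerically up to $0.394$.

\emph{Case of $(p,t)=(4,3)$.} Let $\lambda=-1/2$. Put weight $\pi$ on $N_2$, which contains $1232$, and weight $1-\pi$ on $R_3$, which contains $1233$. Then $q_d(x)=5/2-2\pi x+2x^2$, and (\ref{root}) becomes
\[
\pi=\left(\frac{5-\pi^2}{6+2\pi}\right)^{r+1}.
\]
A solution has $m=0$, so it is optimal by Lemma \ref{comb}(iii). We get $\pi=1$ for T, $\pi=\sqrt{8/3}-1$ for D and $\pi\approx0.4729$ for A. These agree with the numerical values in Table 2 of Zheng (2013).

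\emph{Case of $(p,t)=(6,6)$.} Let $\lambda=1$, and consider the design on $R_3$, which contains $112233$. It has $q_d(x)=4+8x/3+121x^2/36$. The pair $(m,\sigma)$ is approximately $(0.7207,3.2728)$ for T and $(0.4143,2.4752)$ for D. In both cases
\[
J(R_3)-J(R_4)=12m-2\sigma>0,\qquad J(R_3)-J(R_2)=4\sigma+2-10m>0.
\]
So this design, in which each subject receives only three of the six treatments, is T- and D-optimal. A totally balanced design has T-efficiency $0.786$ and D-efficiency $0.834$.

\end{document}
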